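\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Dom}{D}
\newcommand{\Sobi}{W^{1,2}}
\newcommand{\Sobii}{W^{2,2}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\PT}{\mathcal{PT}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{\textbf{\Large
A short proof of the closed formula for the metric
of the $\PT$-symmetric Robin Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of
Krej\v{c}i\v{r}\'{\i}k, B\'{\i}la and Znojil on the metric
for the Laplacian with imaginary Robin boundary conditions.
The quasi-Hermiticity relation is read off from a visibly
Hermitian form, without eigenfunction expansions and without
determining the adjoint of the Hamiltonian.
\end{abstract}

\section{Introduction}

A non-Hermitian operator $H$ in a Hilbert space can serve as a
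quantum observable if it becomes Hermitian after a change of the
inner product. In the framework of Scholtz, Geyer and
Hahne~\cite{GHS}, the new inner product is
$(\cdot,\Theta\,\cdot)$, where the \emph{metric} $\Theta$ is a
bounded positive operator with
\begin{equation}\label{quasi}
  H^*\Theta=\Theta H \,.
\end{equation}
Much of the interest in this relation comes from $\PT$-symmetric
quantum mechanics~\cite{BB}. There $H$ is usually unbounded,
so that~\eqref{quasi} includes the assertion that $\Theta$ maps
the domain of $H$ into that of $H^*$.

Krej\v{c}i\v{r}\'{\i}k, B\'{\i}la and Znojil~\cite{KBZ} found a
model in which this can be checked for an explicit $\Theta$.
Fix $d>0$ and a real number $\alpha$. Let $\Hilbert:=L^2((0,d))$,
with the inner product $(\cdot,\cdot)$ linear in its second
argument. Their Hamiltonian is $H_\alpha\psi:=-\psi''$, on the
domain $\Dom(H_\alpha)$ of all $\psi\in\Sobii((0,d))$ such that
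\begin{equation}\label{bc}
  \psi'+i\alpha\psi=0 \qquad\mbox{at $0$ and at $d$}\,.
\end{equation}
With the notation
\[
  \phi_0^\alpha(x):=d^{-1/2}e^{i\alpha x}\,,
  \qquad
  (J\psi)(x):=\int_0^x\psi\,,
\]
their result is the following.

\begin{Theorem}[{\cite[Thm.~1]{KBZ}}]\label{Thm}
Define an operator in $\Hilbert$ by
\begin{equation}\label{Theta}
  \Theta(\alpha):=I+\phi_0^\alpha\,(\phi_0^\alpha,\cdot)
  +\Theta_0+i\alpha\,\Theta_1+\alpha^2\,\Theta_2\,,
\end{equation}
where
\begin{align*}
  (\Theta_0\psi)(x)&:=-\tfrac1d\,(J\psi)(d)\,,\\
  (\Theta_1\psi)(x)&:=2\,(J\psi)(x)-\tfrac xd\,(J\psi)(d)
                      -\tfrac1d\,(J^2\psi)(d)\,,\\
  (\Theta_2\psi)(x)&:=-(J^2\psi)(x)+\tfrac xd\,(J^2\psi)(d)\,.
\end{align*}
This operator is bounded, symmetric and non-negative.
For every $\psi\in\Dom(H_\alpha)$,
\begin{equation}\label{intertwine}
  \Theta(\alpha)\psi\in\Dom(H_\alpha^*)
  \qquad\mbox{and}\qquad
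  H_\alpha^*\,\Theta(\alpha)\psi=\Theta(\alpha)H_\alpha\psi\,.
\end{equation}
It is positive, that is, $(\psi,\Theta(\alpha)\psi)>0$ for all
$\psi\neq0$, provided that
\begin{equation}\label{hypothesis}
  \alpha d/\pi\notin\Int\setminus\{0\}\,.
\end{equation}
\end{Theorem}

In~\cite{KBZ}, formula~\eqref{Theta} is found by summing a series
of eigenfunctions of $H_\alpha^*$. The proof of~\eqref{intertwine}
then has three steps: the adjoint is identified through the theory
of sectorial forms, $\Theta(\alpha)\psi$ is checked to satisfy its
boundary conditions, and $(\Theta(\alpha)\psi)''$ is compared with
$\Theta(\alpha)\psi''$. The last step takes repeated integrations
by parts, which are left to the reader.
Krej\v{c}i\v{r}\'{\i}k~\cite{K} later summed the series by the
spectral theorem, taking the properties of the sum from~\cite{KBZ}.
Krej\v{c}i\v{r}\'{\i}k, Siegl and \v{Z}elezn\'y~\cite{KSZ} treated
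general Robin conditions by means of Riesz bases of eigenfunctions.
For the present model they obtained closed formulae for a
factorization $\Theta=\Omega^*\Omega$ and for the self-adjoint
operator $\Omega H_\alpha\Omega^{-1}$.

The purpose of this note is to replace the three steps above by
one identity:
\begin{equation}\label{key}
  \big(\phi,\Theta(\alpha)H_\alpha\psi\big)
  =(\phi'+i\alpha\phi,\,\psi'+i\alpha\psi)
  +\alpha^2\,(\phi,\phi_0^\alpha)(\phi_0^\alpha,\psi)
\end{equation}
for $\phi,\psi\in\Dom(H_\alpha)$. Its right-hand side is a
Hermitian form, so both assertions in~\eqref{intertwine} follow
from the definition of the adjoint. The proof of~\eqref{key} uses
one integration-by-parts formula, which has no boundary terms.
It requires no series, no spectral theory and no description
of~$H_\alpha^*$, and it is the same for all real~$\alpha$.

Two ingredients come from earlier work. The factorization in
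Lemma~\ref{Lem.factor} is the operator version of the formula for
$(\psi,\Theta(\alpha)\psi)$ in~\cite[Sec.~5]{KBZ} and is equivalent
to a factorization in~\cite{KSZ}; we deduce positivity from it just
as in~\cite{KBZ}. The map $\psi\mapsto\psi'+i\alpha\psi$ is a
Darboux transformation. The corresponding supersymmetry between
$H_\alpha$ and the Dirichlet Laplacian was described by Samsonov,
Shamshutdinova and Osipov~\cite{SSO}. Our contribution is the short
route from these ingredients to~\eqref{intertwine}. No result of
the papers cited is used in the proof.

Section~\ref{Sec.H} contains the two facts we need about
$H_\alpha$. In Section~\ref{Sec.metric} we factorize the metric
and prove Theorem~\ref{Thm}. Section~\ref{Sec.end} collects
complements on which the proof does not depend.

\section{The Hamiltonian}\label{Sec.H}

The domain of $H_\alpha$ contains $C_0^\infty((0,d))$, so it is
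dense and $H_\alpha^*$ is well defined. Let
$P\psi:=d^{-1}(J\psi)(d)$ be the orthogonal projection onto the
constant functions, and put
\[
  Q:=I-P\,,\qquad A:=I+i\alpha J\,.
\]
The operator $J$ is bounded by the Schwarz inequality,
hence so is $A$.

\begin{Lemma}\label{Lem.H}
For all $\phi,\psi\in\Dom(H_\alpha)$,
\begin{align}
  (\phi_0^\alpha,H_\alpha\psi)
  &=\alpha^2\,(\phi_0^\alpha,\psi)\,,\label{H1}\\
  (QA\phi,AH_\alpha\psi)
  &=(\phi'+i\alpha\phi,\,\psi'+i\alpha\psi)\,.\label{H2}
\end{align}
\end{Lemma}

\begin{proof}
By~\eqref{bc}, the function $u:=\psi'+i\alpha\psi\in\Sobi((0,d))$
vanishes at both endpoints. Therefore
\begin{equation}\label{parts}
  (f,u')=-(f',u)\qquad\mbox{for all}\quad f\in\Sobi((0,d))\,.
\end{equation}
The choice $f=\phi_0^\alpha$ gives
$(\phi_0^\alpha,u'-i\alpha u)=0$. This is~\eqref{H1}, because
$u'-i\alpha u=\psi''+\alpha^2\psi$.

Next,
$AH_\alpha\psi=-\psi''-i\alpha\big(\psi'-\psi'(0)\big)$
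differs from $-u'$ by a constant. The function $f:=QA\phi$ is
orthogonal to the constants, and $f'=\phi'+i\alpha\phi$. Hence
$(f,AH_\alpha\psi)=-(f,u')=(f',u)$, which is~\eqref{H2}.
\end{proof}

\section{The metric}\label{Sec.metric}

The last three terms of~\eqref{Theta}, together with the identity,
are the expansion of a single product.

\begin{Lemma}\label{Lem.factor}
$\Theta(\alpha)=A^*QA+\phi_0^\alpha\,(\phi_0^\alpha,\cdot)$.
\end{Lemma}

\begin{proof}
Since $(JP\psi)(x)=\frac xd\,(J\psi)(d)$, the definitions in
Theorem~\ref{Thm} read
\[
  \Theta_0=-P\,,\qquad
  \Theta_1=2J-JP-PJ=JQ+QJ\,,\qquad
  \Theta_2=-J^2+JPJ=-JQJ\,.
\]
Thus
$I+\Theta_0+i\alpha\Theta_1+\alpha^2\Theta_2
=(I+i\alpha J)\,Q\,(I+i\alpha J)=AQA$.
Moreover, $(J^*\psi)(x)=\int_x^d\psi$, so $J+J^*=d\,P$.
It follows that $J^*Q=-JQ$, and hence $AQ=A^*Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
Write $\Theta:=\Theta(\alpha)$. By Lemma~\ref{Lem.factor},
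$\Theta$ is bounded, symmetric and non-negative, with
\begin{equation}\label{squares}
  (\psi,\Theta\psi)=\|QA\psi\|^2+|(\phi_0^\alpha,\psi)|^2 \,.
\end{equation}

Suppose that~\eqref{squares} vanishes. Then $\psi+i\alpha J\psi$
is a constant $c$. So $\psi$ is absolutely continuous with
$\psi'=-i\alpha\psi$, that is, $\psi(x)=c\,e^{-i\alpha x}$.
Furthermore,
\[
  0=(\phi_0^\alpha,\psi)
  =c\,d^{-1/2}\int_0^d e^{-2i\alpha x}\,\mathrm{d}x\,.
\]
The integral is zero only when $\alpha\neq0$ and
$e^{-2i\alpha d}=1$. Under~\eqref{hypothesis} we therefore have
$c=0$, and $\Theta$ is positive.

Finally, let $\phi,\psi\in\Dom(H_\alpha)$. Lemma~\ref{Lem.factor}
gives
\[
  (\phi,\Theta H_\alpha\psi)
  =(QA\phi,AH_\alpha\psi)
  +(\phi,\phi_0^\alpha)(\phi_0^\alpha,H_\alpha\psi)\,,
\]
and Lemma~\ref{Lem.H} turns this into~\eqref{key}. Exchanging
$\phi$ and $\psi$ conjugates the right-hand side of~\eqref{key}.
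Consequently,
\[
  (\phi,\Theta H_\alpha\psi)
  =\overline{(\psi,\Theta H_\alpha\phi)}
  =(H_\alpha\phi,\Theta\psi)\,.
\]
As $\phi\in\Dom(H_\alpha)$ is arbitrary, this says precisely that
$\Theta\psi\in\Dom(H_\alpha^*)$ and
$H_\alpha^*\Theta\psi=\Theta H_\alpha\psi$.
\end{proof}

\section{Concluding remarks}\label{Sec.end}

\subsection{Invertibility of the metric}
The operator $J$ is Hilbert--Schmidt, so $\Theta(\alpha)-I$ is
compact. Under~\eqref{hypothesis}, the Fredholm alternative shows
that $\Theta(\alpha)$ has a bounded inverse. It is then bounded
below by a positive constant, and the new inner product is
equivalent to the original one. If~\eqref{hypothesis} fails, both
terms in~\eqref{squares} vanish for $\psi(x)=e^{-i\alpha x}$, and
the proof above shows that this function spans the kernel of
$\Theta(\alpha)$. Thus~\eqref{hypothesis} is also necessary for
positivity.

\subsection{The adjoint boundary conditions}
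It is shown in~\cite{KBZ} that $H_\alpha^*=H_{-\alpha}$. We did not
need this, but the corresponding boundary conditions for
$\Theta(\alpha)\psi$ can also be seen directly. Let
$\psi\in\Dom(H_\alpha)$ and $g:=QA\psi$. By the proof of
Lemma~\ref{Lem.factor},
$\Theta(\alpha)\psi=Ag+\phi_0^\alpha(\phi_0^\alpha,\psi)$,
which belongs to $\Sobii((0,d))$, and
\[
  \big(\Theta(\alpha)\psi\big)'-i\alpha\,\Theta(\alpha)\psi
  =(\psi'+i\alpha\psi)+\alpha^2Jg\,.
\]
Both terms on the right vanish at $0$ and at $d$, the second
because $g$ has mean zero.

\subsection{The eigenfunction series}
The series from which~\cite{KBZ} and~\cite{K} start can be recovered
from Lemma~\ref{Lem.factor}. For $j\geq1$, let $k_j:=j\pi/d$ and
$\chi_j(x):=\sqrt{2/d}\,\cos(k_jx)$. These functions form an
orthonormal basis of the range of $Q$, on which $A^*=A$. Set
\[
  \phi_j^\alpha(x):=(A^*\chi_j)(x)
  =\sqrt{\frac2d}\,
  \Big(\cos(k_jx)+\frac{i\alpha}{k_j}\,\sin(k_jx)\Big)\,.
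\]
Inserting $Q=\sum_{j\geq1}\chi_j\,(\chi_j,\cdot)$ into
Lemma~\ref{Lem.factor}, we get the strongly convergent series
\[
  \Theta(\alpha)
  =\sum_{j=0}^\infty\phi_j^\alpha\,(\phi_j^\alpha,\cdot)\,.
\]
In the same way, with $\chi_0:=d^{-1/2}$, the factor
$\Omega=\sum_{j\geq0}\chi_j\,(\phi_j^\alpha,\cdot)$
studied in~\cite{KSZ} equals $QA+\chi_0\,(\phi_0^\alpha,\cdot)$.

{\small
\begin{thebibliography}{9}

\bibitem{BB}
C.~M.~Bender and S.~Boettcher,
\emph{Real spectra in non-Hermitian Hamiltonians having
$\PT$ symmetry},
Phys. Rev. Lett. \textbf{80} (1998), 5243--5246.

\bibitem{K}
D.~Krej\v{c}i\v{r}\'{\i}k,
\emph{Calculation of the metric in the Hilbert space of a
$\PT$-symmetric model via the spectral theorem},
J. Phys. A: Math. Theor. \textbf{41} (2008), 244012;
arXiv:0707.1781.

\bibitem{KBZ}
D.~Krej\v{c}i\v{r}\'{\i}k, H.~B\'{\i}la and M.~Znojil,
\emph{Closed formula for the metric in the Hilbert space of a
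$\PT$-symmetric model},
J. Phys. A: Math. Gen. \textbf{39} (2006), 10143--10153;
arXiv:math-ph/0604055.

\bibitem{KSZ}
D.~Krej\v{c}i\v{r}\'{\i}k, P.~Siegl and J.~\v{Z}elezn\'y,
\emph{On the similarity of Sturm--Liouville operators with
non-Hermitian boundary conditions to self-adjoint and normal
operators},
Complex Anal. Oper. Theory \textbf{8} (2014), 255--281;
arXiv:1108.4946.

\bibitem{SSO}
B.~F.~Samsonov, V.~V.~Shamshutdinova and A.~V.~Osipov,
\emph{Equivalent Hermitian operator from supersymmetric quantum
mechanics},
Phys. Lett. A \textbf{374} (2010), 1962--1965;
arXiv:0909.3664.

\bibitem{GHS}
F.~G.~Scholtz, H.~B.~Geyer and F.~J.~W.~Hahne,
\emph{Quasi-Hermitian operators in quantum mechanics and the
variational principle},
Ann. Phys. \textbf{213} (1992), 74--101.

\end{thebibliography}
}

\end{document}
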